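\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\eq}{\operatorname{eq}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A 6-simplicial 4-simple polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polytope has type $(r,s)$ if its $r$-faces and the $s$-faces of its polar
are simplices. It is an old problem to decide which types are attained by
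polytopes other than simplices. The types known to occur are those with
$\min(r,s)\le3$, together with the type $(4,4)$ of one Gosset--Elte polytope.

We show that this list is incomplete, by constructing an explicit
$24$-dimensional polytope of type $(6,4)$ that is not a simplex. The
construction starts from two nested polytopes that differ by a family of caps,
and spends one new coordinate for each color in a coloring of the caps. Under
suitable conditions, the result is as simplicial as the inner polytope and as
simple as the outer one. The type $(5,5)$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions}

In dimension at least three, only the simplex is both simplicial and simple.
We are interested in how much of these two properties a polytope can have at
the same time.

\begin{definition}
A $d$-polytope is \emph{$r$-simplicial} if all its faces of dimension at
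most~$r$ are simplices. It is \emph{$s$-simple} if its polar is
$s$-simplicial, that is, if every face of codimension $j\le s+1$ lies in
exactly $j$ facets. It has \emph{type $(r,s)$} if it has both properties. We
say that a type \emph{occurs} if some polytope other than a simplex has this
type.
\end{definition}

The problem of determining the types that occur goes back to Gr\"unbaum's
book~\cite{Gru}; see also Kalai's survey~\cite{Kal}. The classical examples
come from reflection groups:
\begin{enumerate}
\item the $d$-dimensional \emph{hypersimplices} have type $(2,d-2)$;
\item the $d$-dimensional \emph{half-cube} has type $(3,d-3)$;
\item the $8$-dimensional \emph{Gosset--Elte polytopes} $4_{21}$, $1_{42}$ and
$2_{41}$ have types $(6,2)$, $(3,5)$ and $(4,4)$ respectively~\cite{Cox}.
\end{enumerate}
Many more examples were obtained by Eppstein, Kuperberg and
Ziegler~\cite{EKZ}, by Paffenholz and Ziegler~\cite{PZ}, and by Novik and
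Zheng~\cite{NZ}. To our knowledge, however, no new \emph{type} has been found
in any dimension: all known examples have $\min(r,s)\le3$ or $r=s=4$.

\subsection{Outline and main results}

The paper has two parts. Section~\ref{sec:lift} describes a general
construction, and Section~\ref{sec:gosset} applies it to the root
system~$E_8$. The statements below carry the numbers under which they are
proved.

\medskip
\noindent\textbf{The construction.}
Suppose that $P'$ arises from a $d$-polytope~$P$ by deleting some facet
inequalities, and that the only effect of each deletion is to glue a simplex,
which we call a \emph{cap}, onto the corresponding facet. Passing from $P$
to~$P'$ tends to make the polytope more simple and less simplicial. Given a
coloring of the caps with $m$ colors, we define a $(d+m)$-polytope, the
\emph{colored lift}, which can keep the better half of each. Recall that a
\emph{circuit} is a minimal dependent set.

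\medskip
\noindent\textbf{Theorem~\ref{thm:lift}.} {\itshape
Let $P'$ be a capping of the $d$-polytope $P$ with colored caps, and let
$1\le r,s<d$. Assume that
\begin{enumerate}
\item[(i)] $P$ is $r$-simplicial and $P'$ is $s$-simple;
\item[(ii)] the vertices of each $(r-1)$-face of $P'$ form a circuit that
contains the apexes of two caps of different colors;
\item[(iii)] the facet functionals of $P$ that vanish on any given face of
codimension~$s$ form a circuit that contains those of two capped facets of
different colors.
\end{enumerate}
Then the colored lift has type $(r,s)$.}

\medskip
\noindent\textbf{New types.}
The polar of $2_{41}$, which has type $(4,4)$, is a capping of~$4_{21}$, which
has type $(6,2)$. It has $17\,280$ caps, but sixteen colors suffice. This gives
our main result.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.} {\itshape
There is a $6$-simplicial $4$-simple polytope of dimension~$24$ with
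$17\,536$ vertices and $19\,456$ facets.}

\medskip
\noindent\textbf{Corollary~\ref{cor:types}.} {\itshape
The types $(5,4)$, $(6,4)$, $(4,5)$ and $(4,6)$ occur in every dimension
$d\ge24$.}

\medskip
This falls short of a full solution of the problem. In particular, we do not
decide whether the type $(5,5)$ occurs; see Section~\ref{sec:limits}.

\begin{remark}
The ingredients of the construction have a history. Gluing pyramids onto facets
in such a way that adjacent facets merge is the basic step
in~\cite{EKZ,PZ}. Writing a linear functional as the difference of two
nonnegative ones, at the price of one more dimension, is polar to the Lawrence
extension~\cite[Section~6.6]{Zie}. Colorings of facets are used by Matschke,
Pfeifle and Pilaud~\cite[Section~3]{MPP} to let many facets of a deformed
product share one auxiliary vector, and we use them in the same way to keep
the dimension small.
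\end{remark}

\section{Colored lifts of capped polytopes}\label{sec:lift}

For a polytope $G\subset\R^d$, let $\widehat G\subset\R^{d+1}$ be the cone
generated by the vectors $\hat a:=(1,a)$ with $a\in G$. We identify affine
functions on $\R^d$ with linear functionals on~$\R^{d+1}$. Dependence means
affine dependence for points, and linear dependence for vectors and
functionals. Thus a polytope is $r$-simplicial if and only if the vertices of
each face of dimension at most~$r$ are independent. It is $s$-simple if and
only if the facet functionals vanishing on each face of codimension at most
$s+1$ are independent. The empty face has dimension~$-1$.

\subsection{Caps}

Let $P\subset\R^d$ be a $d$-polytope with vertex set~$A$. We split its facet
inequalities into two groups,
\[
  \beta_b\ge0\quad(b\in B)
  \qquad\text{and}\qquad
  \gamma_c\ge0\quad(c\in C),
\]
and write $F_c:=P\cap\{\gamma_c=0\}$.

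\begin{definition}\label{def:capping}
A polytope $P'$ is a \emph{capping} of $P$ along the facets $F_c$ if the
following conditions hold.
\begin{enumerate}
\item[(C1)] The facet inequalities of $P'$ are exactly the $\beta_b\ge0$, and
every vertex of~$P$ is a vertex of~$P'$.
\item[(C2)] For each $c\in C$, the set $S_c:=P'\cap\{\gamma_c\le0\}$ is a
$d$-simplex having $F_c$ as a facet. We call $S_c$ a \emph{cap}, and its
vertex $z_c\notin F_c$ the \emph{apex} of this cap.
\item[(C3)] We have $\gamma_{c'}(z_c)>0$ whenever $c'\ne c$.
\end{enumerate}
\end{definition}

In this situation $P'$ is the union of $P$ and the caps. Near $z_c$ it
coincides with~$S_c$, so $z_c$ is a vertex of~$P'$ that lies in exactly
$d$~facets. The vertices of~$P'$ are therefore the points of~$A$ and the
apexes. We denote by $\tilde z_c$ the positive multiple of~$\hat z_c$ for which
$\gamma_c(\tilde z_c)=-1$.

\subsection{The lift}

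Fix a map $\kappa:C\to[m]$, and call $\kappa(c)$ the \emph{color} of $S_c$,
$F_c$ and~$z_c$. Let $K$ be the cone of all $(x,y)\in\R^{d+1}\times\R^m$ on
which the functionals
\begin{equation}\label{eq:H}
  \beta_b(x)\quad(b\in B),\qquad
  y_i\quad(i\in[m]),\qquad
  \gamma_c(x)+y_{\kappa(c)}\quad(c\in C)
\end{equation}
are nonnegative. In words, a point may violate the inequality of a capped
facet, provided that it pays for this in the coordinate of the corresponding
color. Since
\[
  \widehat P\times\R^m_{\ge0}\ \subseteq\ K\ \subseteq\
  \widehat{P'}\times\R^m_{\ge0},
\]
the cone $K$ is full-dimensional and pointed. Moreover,
$K\cap\{y=0\}=\widehat P\times\{0\}$ is a face of~$K$.

\begin{definition}
The \emph{colored lift} of $(P,P',\kappa)$ is the $(d+m)$-polytope
\[
  Q\ :=\ K\cap\{x_0+y_1+\dots+y_m=1\},
\]
where $x_0$ is the homogenizing coordinate of $\R^{d+1}$.
\end{definition}

What makes $Q$ tractable is that its vertices are as easy to list as its
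inequalities.

\begin{lemma}\label{lem:generators}
The cone $K$ is generated by the vectors
\begin{equation}\label{eq:V}
  (\hat a,0)\quad(a\in A),\qquad
  (0,e_i)\quad(i\in[m]),\qquad
  (\tilde z_c,e_{\kappa(c)})\quad(c\in C).
\end{equation}
\end{lemma}

\begin{proof}
These vectors lie in $K$, by (C3) and the normalization of~$\tilde z_c$.
Conversely, let $(x,y)\in K$. If $\gamma_c(x)\ge0$ for all~$c$, then
$(x,y)\in\widehat P\times\R^m_{\ge0}$, which is generated by the vectors of the
first two kinds. Otherwise $\gamma_c(x)=-\lambda<0$ for some~$c$. Then
$x\in\widehat{S_c}$, so that $x-\lambda\tilde z_c\in\widehat{F_c}$. As
$y_{\kappa(c)}\ge\lambda$, the difference
$(x,y)-\lambda(\tilde z_c,e_{\kappa(c)})$ lies in
$\widehat P\times\R^m_{\ge0}$.
\end{proof}

We call the members of the third family in~\eqref{eq:H} \emph{cap
functionals}, and those of the third family in~\eqref{eq:V} \emph{cap
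generators}. For a face $\Phi$ of~$K$, let $\gen(\Phi)$ be the family of
vectors~\eqref{eq:V} that lie in~$\Phi$, and let $\eq(\Phi)$ be the family of
functionals~\eqref{eq:H} that vanish on~$\Phi$.

\begin{lemma}\label{lem:caps}
Let $\Phi$ be a face of $K$.
\begin{enumerate}
\item[(a)] If $\eq(\Phi)$ contains a cap functional, then $\gen(\Phi)$ is
independent.
\item[(b)] If $\gen(\Phi)$ contains a cap generator, then $\eq(\Phi)$ is
independent.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C3), the cap functional of $c$ vanishes on the cap generator of~$c'$ only
if $c=c'$. Hence the generators on which $\gamma_c+y_{\kappa(c)}$ vanishes are
those of the $d+1$ vertices of~$S_c$, and the $(0,e_i)$ with $i\ne\kappa(c)$.
These $d+m$ vectors are independent, which proves~(a).

Similarly, the functionals that vanish on $(\tilde z_c,e_{\kappa(c)})$ are the
$d$ functionals $\beta_b$ through~$z_c$, the $y_i$ with $i\ne\kappa(c)$, and
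$\gamma_c+y_{\kappa(c)}$. These $d+m$ functionals are independent, which
proves~(b).
\end{proof}

\subsection{The type of the lift}

We now show that a dependence in $P$ or~$P'$ can appear in~$Q$ only after it
has been enlarged by one dimension for each color that it involves.

\begin{theorem}\label{thm:lift}
Let $P'$ be a capping of the $d$-polytope $P$ with colored caps, and let
$1\le r,s<d$. Assume that
\begin{enumerate}
\item[(i)] $P$ is $r$-simplicial and $P'$ is $s$-simple;
\item[(ii)] the vertices of each $(r-1)$-face of $P'$ form a circuit that
contains the apexes of two caps of different colors;
\item[(iii)] the facet functionals of $P$ that vanish on any given face of
codimension~$s$ form a circuit that contains those of two capped facets of
different colors.
\end{enumerate}
Then the colored lift has type $(r,s)$.
\end{theorem}

\begin{proof}[Proof that $Q$ is $r$-simplicial]
Let $\Phi$ be a face of~$K$ such that $\gen(\Phi)$ is dependent. We have to
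show that $\dim(\Phi\cap Q)\ge r+1$.

By Lemma~\ref{lem:caps}(a), all cap functionals are positive at a relative
interior point of~$\Phi$. Near this point, $K$ coincides with
$\widehat{P'}\times\R^m_{\ge0}$. Hence $\Phi$ has the same linear span as
$\widehat G\times\R^J_{\ge0}$, for some face $G$ of~$P'$ and some
$J\subseteq[m]$. In particular,
\[
  \dim(\Phi\cap Q)\ =\ \dim G+|J|.
\]
Let $U$ be the set obtained from the vertex set of~$G$ by removing the apexes
whose color is not in~$J$. Then $\gen(\Phi)$ consists of the generators of the
points of~$U$, together with the $(0,e_i)$ for $i\in J$. Since this family is
dependent, so is~$U$. We distinguish cases according to the dimension of~$G$.
\begin{enumerate}
\item If $\dim G\le r-2$, then $G$ is a proper face of an $(r-1)$-face
of~$P'$. By~(ii), $U$ is a proper subset of a circuit, which is impossible.
\item If $\dim G=r-1$, then by (ii) the dependent set $U$ is the whole vertex
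set of~$G$. It contains two apexes of different colors, so $|J|\ge2$.
\item If $\dim G=r$, then $|J|\ge1$. Otherwise $\Phi$ would lie in
$\widehat P\times\{0\}$, so $U$ would be the vertex set of an $r$-face of~$P$,
contrary to~(i).
\item If $\dim G\ge r+1$, there is nothing to prove.
\end{enumerate}
In all possible cases, $\dim G+|J|\ge r+1$.
\end{proof}

\begin{proof}[Proof that $Q$ is $s$-simple]
Let $\Phi$ be a face of~$K$ such that $\eq(\Phi)$ is dependent. We have to show
that $\codim\Phi\ge s+2$.

By Lemma~\ref{lem:caps}(b), $\Phi$ contains no cap generator. By
Lemma~\ref{lem:generators}, it follows that
$\Phi=\widehat G\times\R^{[m]\smallsetminus I}_{\ge0}$ for some face $G$
of~$P$ and some $I\subseteq[m]$. In particular,
\[
  \codim\Phi\ =\ \codim G+|I|.
\]
Let $T$ be the set obtained from the facet functionals of~$P$ vanishing on~$G$
by removing the $\gamma_c$ with $\kappa(c)\notin I$. Then $\eq(\Phi)$ consists
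of the $\beta_b\in T$, the $\gamma_c+y_{\kappa(c)}$ with $\gamma_c\in T$, and
the $y_i$ with $i\in I$. Since this family is dependent, so is~$T$.
\begin{enumerate}
\item If $\codim G\le s-1$, then $G$ properly contains a face of~$P$ of
codimension~$s$. By~(iii), $T$ is a proper subset of a circuit, which is
impossible.
\item If $\codim G=s$, then by (iii) the dependent set $T$ contains the
functionals of two capped facets of different colors, so $|I|\ge2$.
\item If $\codim G=s+1$, then $|I|\ge1$. Otherwise $\eq(\Phi)$ would consist
of the $\beta_b$ vanishing on~$G$, and would have rank $\codim\Phi=s+1$. The
smallest face of~$P'$ containing~$G$ would then have codimension $s+1$ and
dependent facet functionals, contrary to~(i).
\item If $\codim G\ge s+2$, there is nothing to prove.
\end{enumerate}
In all possible cases, $\codim G+|I|\ge s+2$.
\end{proof}

\begin{example}
Let $P'=[0,1]^4$, and let $P$ be the convex hull of its even vertices, which is
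a cross-polytope. The cube is a capping of~$P$ whose apexes are the eight odd
vertices. Give two odd vertices the same color exactly when they are antipodal.
Each square of~$P'$ contains two apexes at Hamming distance two. Each edge
of~$P$ lies in four facets, two of which are capped by apexes at Hamming
distance two. Theorem~\ref{thm:lift} thus turns polytopes of types $(3,1)$ and
$(1,3)$ into an $8$-polytope of type $(3,3)$.
\end{example}

\section{Lifting the Gosset polytope}\label{sec:gosset}

We use the standard facts about the root system $E_8$ that are collected
in~\cite[Plate~VII]{Bou} and~\cite[Chapter~4, \S8.1]{CS}. The root lattice is
\[
  \Lambda\ :=\ \Big\{x\in\Z^8\cup(\Z+\tfrac12)^8\ \Big|\
  \textstyle\sum_i x_i\in2\Z\Big\}.
\]
It is integral, and the roots are its vectors of squared length~$2$. The
Dynkin diagram consists of the path $1,3,4,5,6,7,8$ and of the node~$2$, which
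is joined to the node~$4$. Its \emph{leaves} are $1$, $2$ and~$8$. We write
$W$ for the Weyl group, $\alpha_i$ for the simple roots, and
$\omega_i\in\Lambda$ for the fundamental weights. Thus $\alpha_i$ equals
$2\omega_i$ minus the sum of the $\omega_j$ over the neighbors $j$ of~$i$. The
weights of the leaves satisfy
\begin{equation}\label{eq:gram}
\begin{aligned}
  \ip{\omega_8}{\omega_8}&=2, & \ip{\omega_1}{\omega_1}&=4, &
  \ip{\omega_2}{\omega_2}&=8,\\
  \ip{\omega_8}{\omega_1}&=2, & \ip{\omega_8}{\omega_2}&=3, &
  \ip{\omega_1}{\omega_2}&=5,
\end{aligned}
\end{equation}
and their orbits
\[
  A:=W\omega_8,\qquad B:=W\omega_1,\qquad C:=W\omega_2
\]
have $240$, $2160$ and $17\,280$ elements. The set $A$ consists of all roots,
and $B$ consists of all vectors of~$\Lambda$ of squared length~$4$. Finally,
the maximum of $\ip{\omega_j}{\cdot}$ on $W\omega_i$ is
$\ip{\omega_j}{\omega_i}$.

\subsection{Faces of orbit polytopes}

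For a set $I$ of nodes, let $W_I$ be the subgroup generated by the
corresponding simple reflections. Let $I^\perp$ be the set of nodes that are
neither in~$I$ nor adjacent to~$I$. The faces of $\conv(W\omega_i)$ are given
by Wythoff's construction.

\begin{proposition}[{\cite[Chapter~XI]{Cox}, \cite{Max}}]\label{prop:wythoff}
Up to the action of $W$, the faces of positive dimension of $\conv(W\omega_i)$
are the polytopes $G_I:=\conv(W_I\,\omega_i)$, where $I$ is a connected set of
nodes containing~$i$. The face $G_I$ has dimension~$|I|$. If $I$ is a path that
starts at~$i$, then $G_I$ is a simplex, and any two of its vertices differ by a
root.
\end{proposition}

In particular, the outer facet normals are the vectors in the orbits
$W\omega_j$, where $j\ne i$ is a leaf. We also need to know which facets
contain a given face.

\begin{lemma}\label{lem:star}
The outer normals of the facets of $\conv(W\omega_i)$ that contain $G_I$ are
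the vectors in the orbits $W_{I^\perp}\,\omega_j$, where $j\notin I$ is a leaf.
\end{lemma}

\begin{proof}
The facet with normal $\omega_j$ contains $G_I$ when $j\notin I$, and
$W_{I^\perp}$ fixes $G_I$ pointwise. So all these vectors qualify.

Conversely, let $\nu\in W\omega_j$ be the normal of a facet containing~$G_I$.
After applying an element of~$W_{I^\perp}$, we may assume that
$\ip{\nu}{\alpha_k}\ge0$ for $k\in I^\perp$. Since $\nu$ is constant on~$G_I$,
we have $\ip{\nu}{\alpha_k}=0$ for $k\in I$. Now let $k\notin I$ be adjacent
to~$I$, and let $i=k_1,\dots,k_t,k$ be the path from $i$ to~$k$. Applying the
reflections along this path in turn, we see that
$v:=\omega_i-\alpha_{k_1}-\dots-\alpha_{k_t}$ is a vertex of~$G_I$ and that
$v-\alpha_k\in W\omega_i$. As $\nu$ is maximal at~$v$, we get
$\ip{\nu}{\alpha_k}\ge0$. Hence $\nu$ is dominant, so $\nu=\omega_j$, and
$j\notin I$ because $\ip{\omega_j}{\alpha_j}\neq0$.
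\end{proof}

\subsection{A capping of $4_{21}$}

The polytopes $\conv A$ and $\conv B$ are the Gosset--Elte polytopes $4_{21}$
and~$2_{41}$. For $(x_0,x)\in\R\times\R^8$, $b\in B$ and $c\in C$, put
\[
  \beta_b(x_0,x):=2x_0-\ip{b}{x}
  \qquad\text{and}\qquad
  \gamma_c(x_0,x):=3x_0-\ip{c}{x}.
\]
By Proposition~\ref{prop:wythoff} and~\eqref{eq:gram}, these are the facet
functionals of $P:=\conv A$. Let
\[
  P'\ :=\ \{x\in\R^8\mid \ip{b}{x}\le2\text{ for all }b\in B\}.
\]
This is a dilate of the polar of $\conv B$. The facet inequalities of $\conv B$
are $\ip{a}{\cdot}\le2$ for $a\in A$ and $\ip{c}{\cdot}\le5$ for $c\in C$. The
vertices of~$P'$ are therefore the roots $a\in A$ and the points
$z_c:=\frac25c$ for $c\in C$.

\begin{lemma}\label{lem:E8capping}
The polytope $P'$ is a capping of $P$ along the facets $F_c$, $c\in C$. Its
apexes are the points~$z_c$, and $\tilde z_c=(5,2c)$.
\end{lemma}

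\begin{proof}
Condition (C1) holds by the preceding discussion, since every $b\in B$ is a
vertex of $\conv B$. We have $\gamma_c(5,2c)=15-16=-1$. For $c'\ne c$, the
integer $\ip{c}{c'}$ is smaller than~$8$, so that
$\gamma_{c'}(5,2c)\ge15-14>0$. This gives~(C3).

The facet $F_c$ corresponds to the path $8,7,6,5,4,3,1$. It is thus a simplex
whose vertices $a_1,\dots,a_8$ differ by roots, which means that
$\ip{a_i}{a_j}=1$ for $i\ne j$. The vector $b_i:=c-a_i$ has squared length
$8-6+2=4$, so it belongs to~$B$. Moreover,
\[
  \ip{b_i}{a_i}=1,\qquad
  \ip{b_i}{a_j}=2\quad(j\ne i),\qquad
  \ip{b_i}{z_c}=2 .
\]
Consequently, each of the nine inequalities $\ip{b_i}{x}\le2$ and
$\ip{c}{x}\ge3$ is strict at a different one of the nine points
$a_1,\dots,a_8,z_c$, and tight at the other eight. These inequalities therefore
define the simplex $\conv(F_c\cup\{z_c\})$, which thus contains
$P'\cap\{\gamma_c\le0\}$. The reverse inclusion holds because the nine points
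lie in $P'\cap\{\gamma_c\le0\}$. This proves~(C2).
\end{proof}

\begin{lemma}\label{lem:E8circuits}
The polytopes $P$ and $P'$ have the following properties.
\begin{enumerate}
\item[(i)] $P$ is $6$-simplicial and $P'$ is $4$-simple.
\item[(ii)] The vertices of each $5$-face of $P'$ form a circuit that contains
two apexes $z_c,z_{c'}$ such that $c-c'$ is a root.
\item[(iii)] The facet functionals of $P$ that vanish on any given face of
codimension~$4$ form a circuit that contains two functionals
$\gamma_c,\gamma_{c'}$ such that $c-c'$ is a root.
\end{enumerate}
\end{lemma}

\begin{proof}
A connected set of at most six nodes that contains the node~$8$ is a path
starting at~$8$. A connected set of at most four nodes that contains the
node~$1$ is a path starting at~$1$. By Proposition~\ref{prop:wythoff},
$\conv A$ is $6$-simplicial and $\conv B$ is $4$-simplicial, which is~(i).

For the other two parts, consider the orbits attached to the three arms of the
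diagram:
\[
  A_0:=W_{\{5,6,7,8\}}\,\omega_8,\qquad
  B_0:=W_{\{1,3\}}\,\omega_1,\qquad
  C_0:=W_{\{2\}}\,\omega_2.
\]
Explicitly,
\begin{align*}
  A_0&=\{\omega_8,\ \omega_7-\omega_8,\ \omega_6-\omega_7,\
         \omega_5-\omega_6,\ \omega_4-\omega_5\},\\
  B_0&=\{\omega_1,\ \omega_3-\omega_1,\ \omega_4-\omega_3\},\\
  C_0&=\{\omega_2,\ \omega_4-\omega_2\}.
\end{align*}
Each of these sets has sum~$\omega_4$, and the two elements of~$C_0$ differ by
the root~$\alpha_2$.

The $5$-faces of $P'$ are polar to the $2$-faces of $\conv B$, all of which are
equivalent under~$W$ to the one given by $I=\{1,3\}$. Here
$I^\perp=\{2,5,6,7,8\}$. By Lemma~\ref{lem:star}, the corresponding $5$-face
of~$P'$ has seven vertices, namely the $a\in A_0$ and the $z_c$ with
$c\in C_0$. Up to scaling, seven points spanning a $5$-dimensional space
satisfy exactly one dependence. In our case it is
\[
  2\sum_{a\in A_0}\hat a\ =\ (10,2\omega_4)\ =\ \sum_{c\in C_0}\tilde z_c .
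\]
It involves all seven points, which proves~(ii).

The faces of $P$ of codimension~$4$ are all equivalent under~$W$ to the one
given by $I=\{5,6,7,8\}$. Here $I^\perp=\{1,2,3\}$. By Lemma~\ref{lem:star},
five facet functionals vanish on this face, namely the $\beta_b$ with
$b\in B_0$ and the $\gamma_c$ with $c\in C_0$. They have rank~$4$, so their
only dependence is
\begin{equation}\label{eq:prism}
  \sum_{b\in B_0}\beta_b\ =\ 6x_0-\ip{\omega_4}{x}\ =\ \sum_{c\in C_0}\gamma_c .
\end{equation}
It involves all five functionals, which proves~(iii).
\end{proof}

\subsection{Coloring the caps}

It remains to color $C$ so that vectors that differ by a root receive different
colors. One color for each cap would do, and would give a polytope of
dimension $17\,288$. A sublattice without roots does much better.

\begin{lemma}\label{lem:coloring}
There is a map $\kappa:C\to[16]$ such that $\kappa(c)\ne\kappa(c')$ whenever
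$c-c'$ is a root.
\end{lemma}

\begin{proof}
Consider the linear map
\[
  R(x_1,\dots,x_8)\ :=\ (x_1+x_2,\ x_1-x_2,\ \dots,\ x_7+x_8,\ x_7-x_8).
\]
It sends integer vectors to integer vectors with even coordinate sum, and it
sends $(\frac12,\dots,\frac12)$ to $(1,0,1,0,1,0,1,0)$. Hence
$R\Lambda\subseteq\Lambda$, with index $|\det R|=16$. Since $R$ doubles squared
lengths, $R\Lambda$ contains no root. Number the cosets of $R\Lambda$ from $1$
to~$16$, and let $\kappa(c)$ be the number of the coset of~$c$.
\end{proof}

\begin{theorem}\label{thm:main}
There is a $6$-simplicial $4$-simple polytope of dimension~$24$ with
$17\,536$ vertices and $19\,456$ facets. The cone over it is generated, in
$\R\times\R^8\times\R^{16}$, by the vectors
\[
  (1,a,0)\quad(a\in A),\qquad
  (0,0,e_i)\quad(i\in[16]),\qquad
  (5,2c,e_{\kappa(c)})\quad(c\in C).
\]
\end{theorem}

\begin{proof}
Let $Q$ be the colored lift of $(P,P',\kappa)$. It has dimension $8+16$, and
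the cone over it has the stated generators by Lemmas~\ref{lem:generators}
and~\ref{lem:E8capping}. By Lemmas~\ref{lem:E8circuits}
and~\ref{lem:coloring}, Theorem~\ref{thm:lift} applies with $r=6$ and $s=4$.
Thus $Q$ has type $(6,4)$.

It only remains to count. The generators of the first two kinds span the
extreme rays of the faces $\widehat P\times\{0\}$ and
$\{0\}\times\R^{16}_{\ge0}$ of~$K$. By the proof of Lemma~\ref{lem:caps}(b),
exactly $24$ of the functionals~\eqref{eq:H} vanish on a given cap generator,
and they are independent. So each cap generator spans an extreme ray, and each
functional vanishing on it defines a facet. Every functional in~\eqref{eq:H}
vanishes on some cap generator. This is clear for the cap functionals. It holds
for $\beta_b$ because $\ip{\omega_1}{\omega_2}=5$, and for $y_i$ because at
least two colors are used. Hence $Q$ has $240+16+17\,280$ vertices and
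$2160+16+17\,280$ facets.
\end{proof}

\begin{corollary}\label{cor:types}
The types $(5,4)$, $(6,4)$, $(4,5)$ and $(4,6)$ occur in every dimension
$d\ge24$.
\end{corollary}

\begin{proof}
A pyramid over an $r$-simplicial polytope is $r$-simplicial, and the polar of a
pyramid is combinatorially a pyramid over the polar. The iterated pyramids
over~$Q$ therefore have type $(6,4)$, hence also type $(5,4)$, and they are not
simplices. Their polars give the other two types.
\end{proof}

\subsection{Limits of the construction}\label{sec:limits}

Neither parameter can be raised for the polytope of Theorem~\ref{thm:main}. It
is not $7$-simplicial, because its face~$P$ has $7$-dimensional cross-polytopes
as facets. To see that it is not $5$-simple, let $G$ be the face of~$P$ on
which the five functionals in~\eqref{eq:prism} vanish, and let
$J:=[16]\smallsetminus\kappa(C_0)$. Seven of the functionals~\eqref{eq:H}
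vanish on $\widehat G\times\R^J_{\ge0}$, which has codimension~$6$.

The numbers $6$ and $4$ come from the two long arms of the $E_8$ diagram, which
have four and two nodes. To reach the type $(5,5)$ along the same lines, one
would need two arms with three nodes each. The resulting diagram is the affine
diagram~$\widetilde E_7$, whose reflection group is infinite. It therefore
yields no polytope, and the existence of a $5$-simplicial $5$-simple polytope
other than a simplex remains open.

\begin{thebibliography}{MPP11}

\bibitem[Bou02]{Bou}
N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 4--6},
Springer, 2002.

\bibitem[CS99]{CS}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices and Groups},
3rd ed., Springer, 1999.

\bibitem[Cox73]{Cox}
H.~S.~M. Coxeter, \emph{Regular Polytopes}, 3rd ed., Dover, 1973.

\bibitem[EKZ03]{EKZ}
D.~Eppstein, G.~Kuperberg and G.~M. Ziegler, Fat $4$-polytopes and fatter
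$3$-spheres, in: \emph{Discrete Geometry} (A.~Bezdek, ed.), Marcel Dekker,
2003, 239--265.

\bibitem[Gr\"u03]{Gru}
B.~Gr\"unbaum, \emph{Convex Polytopes}, 2nd ed., Graduate Texts in
Mathematics~221, Springer, 2003. First edition 1967.

\bibitem[Kal17]{Kal}
G.~Kalai, Polytope skeletons and paths, in: \emph{Handbook of Discrete and
Computational Geometry}, 3rd ed., CRC Press, 2017.

\bibitem[Max89]{Max}
G.~Maxwell, Wythoff's construction for Coxeter groups,
\emph{J. Algebra} \textbf{123} (1989), 351--377.

\bibitem[MPP11]{MPP}
B.~Matschke, J.~Pfeifle and V.~Pilaud, Prodsimplicial-neighborly polytopes,
\emph{Discrete Comput. Geom.} \textbf{46} (2011), 100--131.

\bibitem[NZ24]{NZ}
I.~Novik and H.~Zheng, The merging operation and $(d-i)$-simplicial $i$-simple
$d$-polytopes, \emph{Combinatorial Theory} \textbf{4} (2024).

\bibitem[PZ04]{PZ}
A.~Paffenholz and G.~M. Ziegler, The $E_t$-construction for lattices, spheres
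and polytopes, \emph{Discrete Comput. Geom.} \textbf{32} (2004), 601--621.

\bibitem[Zie95]{Zie}
G.~M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in
Mathematics~152, Springer, 1995.

\end{thebibliography}

\end{document}
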